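\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\noindent
{\Large\bf On a direct construction of countably skewed Brownian motion}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We give a short proof of the theorem of Ouknine, Russo and Trutnau on strong existence and pathwise uniqueness for countably skewed Brownian motion with an accumulation point, including the sharpness of its non-explosion condition. One integration by parts yields an inequality for a process of finite variation that is comparable to a local martingale. This inequality shows both that two solutions coincide and that the solutions of mollified equations form a Cauchy sequence. The proof uses only the formulas of It\^o and It\^o--Tanaka, basic properties of local time, and equations with Lipschitz drift.}\\

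\noindent
Mathematics Subject Classification (2020): primary: 60H10, 60J55; secondary: 60J60.\\

\noindent
Key words: Skew Brownian motion, local time, strong existence, pathwise uniqueness, non-explosion.

\section{Introduction}\label{one}
The subject of this paper is the equation
\begin{equation}\label{sde}
X_t=x+W_t+\int_{\R}\ell^a_t(X)\,\nu(da),\qquad t\ge 0,
\end{equation}
in which $W$ is a Brownian motion, $\ell^a(X)$ is the symmetric local time of the unknown continuous semimartingale $X$, and $\nu$ is a signed Radon measure. The choice $\nu=(2\alpha-1)\delta_0$ gives skew Brownian motion \cite{hs}. Ouknine, Russo and Trutnau \cite{ort} considered a purely atomic $\nu$ whose atoms accumulate at the origin and whose total variation may be infinite. They proved that (\ref{sde}) has a unique strong solution if the masses are absolutely summable near the origin and two explicit series diverge \cite[Theorem 3.9]{ort}. Our aim is a simpler proof of this result, which is Theorem \ref{main} below.

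Finite measures $\nu$ were treated earlier by Le Gall \cite{lg84}, and by Bass and Chen \cite{bc}, who also admit atoms of mass $\pm1$. For Radon measures we refer to Engelbert and Schmidt \cite{es} and to Li \cite[Section 7.1]{li}, whose theorem contains that of \cite{ort}. A survey is \cite{lejay}. The usual proof has several stages. A weak solution is built from a Dirichlet form or by a time change, and explosion is excluded by Feller's test. The scale function $h$ turns (\ref{sde}) into an It\^o equation with a discontinuous diffusion coefficient, for which pathwise uniqueness is a theorem of Nakao \cite{nakao} and Le Gall \cite{lg83}. Finally, the Yamada--Watanabe theorem \cite{yw} shows that the solution is strong.

We use none of these results. We rely instead on Lemma \ref{key}: if $V$ has finite variation and is comparable to a local martingale whenever $|V|>\delta$, then $V$ is at most of order $1/\log(1/\delta)$ in probability. Applied to the difference of two solutions, this gives pathwise uniqueness (Theorem \ref{unique}). Applied to the difference of two approximations with smooth drift, it shows that these converge on the given probability space, so that their limit is automatically a functional of $W$ (Theorem \ref{exist}). The limit is identified by a martingale property (Lemma \ref{char}), with no passage to the limit in local times or stochastic integrals. The position of the atoms plays no role, and the accumulation point needs no separate treatment.

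Let us say which ideas are borrowed. The use of the scale function for (\ref{sde}) goes back to \cite{hs,lg84}. Proving uniqueness by comparing a martingale with a process of finite variation is Nakao's idea \cite{nakao}, and Lemma \ref{key} is a quantitative form of it. The function $\Phi_c$ below and its use as a Lyapunov function come from the tests of Feller and Khasminskii. Approximation of an already constructed solution by smooth drifts is found in \cite{lg84}, and logarithmic stability rates under the Nakao--Le Gall condition in \cite{ht}. Logarithmic test functions appear in \cite{yw}, and Champagnat and Jabin \cite{cj} use them to construct strong solutions for Sobolev coefficients. Our contribution is Lemma \ref{key} with its first order proof, for which we know no earlier source, and the resulting common treatment of existence and uniqueness. The well-posedness statements themselves are known.

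\section{Construction of a strong solution}\label{two}
We fix $x\in\R$ and a Brownian motion $W$, with $W_0=0$, relative to a filtration that satisfies the usual conditions. A {\it solution} is a continuous semimartingale that satisfies (\ref{sde}) for all $t\ge0$. It is {\it strong} if it is adapted to the augmented filtration of $W$. The total variation of a process $V$ on $[0,t]$ is denoted by $\|V\|_t$.

We recall the facts on local time that we need, see \cite[VI, (1.3), (1.5)--(1.7), (1.25)]{ry}. For a continuous semimartingale $X$, the function $a\mapsto\ell^a_t(X)$ is bounded, has compact support, and is the occupation density of $X$ with respect to $d\langle X\rangle$. The process $t\mapsto \ell^a_t(X)$ is continuous and nondecreasing, and grows only when $X_t=a$. If $f$ is a difference of convex functions, $f'$ the mean of its one-sided derivatives and $f''$ its second derivative measure, then the It\^o--Tanaka formula holds:
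\begin{equation}\label{it}
f(X_t)=f(X_0)+\int_0^tf'(X_s)\,dX_s+\frac12\int_{\R}\ell^a_t(X)\,f''(da).
\end{equation}

In this section and in Section \ref{31}, $\rho:\R\to(0,\infty)$ is a function such that
\begin{equation}\label{BV}\tag{BV}
\log\rho\ \mbox{ is locally of bounded variation.}
\end{equation}
Writing $\rho_\pm$ for its one-sided limits, we put
$$
\nu:=\frac{d\rho}{\rho_++\rho_-},\qquad h(y):=\int_0^y\frac{dz}{\rho(z)},\qquad
\Phi_c(y):=\int_c^y\frac{2}{\rho(z)}\int_c^z\rho(v)\,dv\,dz .
$$
The non-explosion condition, which is assumed only where stated, is
\begin{equation}\label{F}\tag{F}
\Phi_c(-\infty)=\Phi_c(\infty)=\infty .
\end{equation}
Neither of its two halves depends on $c\in\R$, because $\int_c^z\rho\big/\int_{c'}^z\rho$ stays between two positive constants for large $|z|$.

\begin{lem}\label{char}
A continuous adapted process $X$ with $X_0=x$ solves (\ref{sde}) if and only if $X-W$ has finite variation on bounded intervals and $h(X)$ is a local martingale.
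\end{lem}
\begin{proof}
We have $h'=(\rho_++\rho_-)/(2\rho_+\rho_-)$, and the product rule applied to $\rho\cdot\rho^{-1}=1$ gives $h''=-d\rho/(\rho_+\rho_-)$. Thus
\begin{equation}\label{hnu}
h''=-2h'\,\nu .
\end{equation}
In both directions of the claim, $X=x+W+A$ with $A$ continuous and of finite variation. Let $\Lambda_t:=\int\ell^a_t(X)\,\nu(da)$. As $\ell^a(X)$ grows only when $X=a$, (\ref{it}) and (\ref{hnu}) give
$$
h(X_t)=h(x)+\int_0^th'(X_s)\,dW_s+\int_0^th'(X_s)\,d(A-\Lambda)_s .
$$
This is a local martingale if and only if the last integral vanishes identically. Since $h'>0$, that happens if and only if $A=\Lambda$.
\end{proof}

\begin{lem}\label{key}
Let $M$ be a continuous local martingale, $V$ a continuous adapted process of finite variation with $V_0=0$, and $\tau$ a bounded stopping time. Let $C\ge1$ and $0<\delta<\eta$. Suppose that
\begin{equation}\label{comp}
C^{-1}\le M_s/V_s\le C\qquad\mbox{whenever }s\le\tau\mbox{ and }|V_s|>\delta .
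\end{equation}
Then
$$
P\Big(\sup_{s\le\tau}|V_s|\ge\eta\Big)\le\frac{C^2\,E\|V\|_\tau}{\eta\log(\eta/\delta)} .
$$
\end{lem}
\begin{proof}
Let $g(v):=\mathrm{sgn}(v)\log^+(|v|/\delta)$, the primitive of $g'(v):=|v|^{-1}1_{\{|v|>\delta\}}$. The chain rule $dg(V)=g'(V)\,dV$ holds, as $g'$ is a bounded pointwise limit of continuous functions. By (\ref{comp}), $Mg(V)\ge0$ and $|Mg'(V)|\le C$ on $[0,\tau]$. Integration by parts therefore gives, for $t\le\tau$,
$$
0\le M_t\,g(V_t)=N_t+\int_0^tM_s\,g'(V_s)\,dV_s\le N_t+C\|V\|_\tau ,
$$
where $N:=\int_0^{\cdot} g(V_s)\,dM_s$ is a local martingale. Let $\sigma:=\tau\wedge\inf\{s:|V_s|\ge\eta\}$. Localizing $N$ and using Fatou's lemma, we get $E[M_\sigma g(V_\sigma)]\le C\,E\|V\|_\tau$. On the event in the statement we have $|V_\sigma|=\eta$, hence $M_\sigma g(V_\sigma)\ge C^{-1}\eta\log(\eta/\delta)$.
\end{proof}

\begin{theo}\label{exist}
Under (\ref{BV}) and (\ref{F}), equation (\ref{sde}) has a strong solution.
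\end{theo}
\begin{proof}
{\it Step 1: smooth equations.} Define $\log\rho_n$ as the convolution of $y\mapsto\log\rho((y\wedge n)\vee(-n))$ with a smooth probability density supported in $[-\frac1n,\frac1n]$, and let $b_n:=\frac12(\log\rho_n)'\in C_0^\infty(\R)$. The supremum norm and the variation of $\log\rho_n$ on $[-r,r]$ are at most those of $\log\rho$ on $[-r-1,r+1]$. So for $I_R:=[x-R,x+R]$ there is $c_R\ge1$, independent of $n$, with
\begin{equation}\label{bounds}
c_R^{-1}\le\rho_n\le c_R\ \mbox{ on }I_R,\qquad\int_{I_R}|b_n(y)|\,dy\le c_R .
\end{equation}
Define $h_n$ and $\Phi^n_x$ like $h$ and $\Phi_x$, with $\rho_n$ in place of $\rho$. Since $\rho_n\to\rho$ a.e., dominated convergence shows that $h_n\to h$ and $\Phi^n_x\to\Phi_x$ locally uniformly.

Let $X^n$ be the strong solution of the Lipschitz equation
$$
X^n_t=x+W_t+\int_0^tb_n(X^n_s)\,ds,
$$
and let $\tau^n_R:=\inf\{s:|X^n_s-x|\ge R\}$. The generator $L_nu=(\rho_nu')'/(2\rho_n)$ annihilates $h_n$, so $h_n(X^n)$ is a local martingale. For continuous $f\ge0$, the function
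$$
u(y):=\int_x^y\frac2{\rho_n(z)}\int_x^zf(v)\rho_n(v)\,dv\,dz
$$
is nonnegative and $C^2$, with $u(x)=0$ and $L_nu=f$. By It\^o's formula,
$$
E\int_0^{t\wedge\tau^n_R}f(X^n_s)\,ds=E\,u(X^n_{t\wedge\tau^n_R}).
$$
For $f=|b_n|$ we have $u\le K_R:=2Rc_R^3$ on $I_R$ by (\ref{bounds}), and for $f=1$ we have $u=\Phi^n_x$. These two choices give
\begin{equation}\label{apriori}
E\|X^n-W\|_{t\wedge\tau^n_R}\le K_R,\qquad
P(\tau^n_R\le t)\le\frac{t}{\min_\pm\Phi^n_x(x\pm R)} .
\end{equation}

{\it Step 2: convergence.} Fix $t,R>0$ and $0<\delta<\eta$, and put
$$
V:=X^n-X^m,\qquad M:=h_n(X^n)-h_m(X^m),\qquad\tau:=t\wedge\tau^n_R\wedge\tau^m_R .
$$
The Brownian motion cancels in $V$, so $E\|V\|_\tau\le2K_R$. For large $n,m$ we have $|h_n-h_m|\le\delta/(2c_R)$ on $I_R$. If $s\le\tau$ and $|V_s|>\delta$, then in
$$
\frac{M_s}{V_s}=\frac{h_n(X^n_s)-h_n(X^m_s)}{X^n_s-X^m_s}+\frac{(h_n-h_m)(X^m_s)}{V_s}
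$$
the first term lies in $[c_R^{-1},c_R]$ and the second has modulus at most $1/(2c_R)$. Thus (\ref{comp}) holds with $C=2c_R$. By Lemma \ref{key} and (\ref{apriori}),
$$
\limsup_{n,m\to\infty}P\Big(\sup_{s\le t}|X^n_s-X^m_s|\ge\eta\Big)
\le\frac{8c_R^2K_R}{\eta\log(\eta/\delta)}+\frac{2t}{\min_\pm\Phi_x(x\pm R)} .
$$
Letting $\delta\to0$ and then $R\to\infty$, we see from (\ref{F}) that the left side is zero. So $(X^n)$ is Cauchy for locally uniform convergence in probability. Along a subsequence, to which we now pass, it converges a.s.\ locally uniformly. The limit $X$ is a real-valued continuous process with $X_0=x$, adapted to the augmented filtration of $W$.

{\it Step 3: the limit is a solution.} Let $\tau_R:=\inf\{s:|X_s-x|\ge R\}$ and $\sigma_n:=\tau_R\wedge\tau^n_{R+1}$. For each $t$, a.s.\ $t\wedge\sigma_n=t\wedge\tau_R$ for all large $n$. The uniformly bounded martingales $h_n(X^n_{t\wedge\sigma_n})$ therefore converge a.s.\ to $h(X_{t\wedge\tau_R})$, which is thus a martingale. Total variation is lower semicontinuous under pointwise convergence, so Fatou's lemma and (\ref{apriori}) give $E\|X-W\|_{t\wedge\tau_R}\le K_{R+1}$. Since $X$ is continuous, $\tau_R\to\infty$ as $R\to\infty$, and Lemma \ref{char} shows that $X$ solves (\ref{sde}).
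\end{proof}

\section{Pathwise uniqueness, non-explosion and application to countably skewed Brownian motion}\label{three}
We first complete the study of (\ref{sde}) under (\ref{BV}), and then specialize to a step function $\rho$.

\subsection{Pathwise uniqueness and non-explosion}\label{31}

\begin{theo}\label{unique}
Under (\ref{BV}), two solutions $X,Y$ of (\ref{sde}) on the same filtered space, with the same $x$ and $W$, are indistinguishable.
\end{theo}
\begin{proof}
By Lemma \ref{char}, $V:=X-Y$ has finite variation and $M:=h(X)-h(Y)$ is a local martingale. Let
$$
\tau:=R\wedge\inf\{s:|X_s-x|+|Y_s-x|+\|V\|_s\ge R\},
$$
so that $\|V\|_\tau\le R$. If $s\le\tau$ and $V_s\ne0$, then $M_s/V_s$ is an average of $1/\rho$ over a subinterval of $[x-R,x+R]$. Hence (\ref{comp}) holds for every $\delta>0$, with $C$ independent of $\delta$. Letting $\delta\to0$ in Lemma \ref{key} gives $V=0$ on $[0,\tau]$ a.s. Now let $R\to\infty$.
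\end{proof}

The next proposition serves only to show that (\ref{F}) is sharp. It is not needed for existence or uniqueness.

\begin{prop}\label{sharp}
Under (\ref{BV}), if (\ref{sde}) has a solution for some $x$, then (\ref{F}) holds.
\end{prop}
\begin{proof}
Take $c<x$ and suppose that $\Phi_c(\infty)=1/\lambda<\infty$. Let $u(y):=\Phi_c(y\vee c)$. Then $u'=Gh'$ with the continuous function $G(y):=2\int_c^{y\vee c}\rho$, so (\ref{hnu}) gives $u''=-2u'\nu+2\cdot1_{(c,\infty)}\,da$. If $X$ is a solution, the terms containing $\nu$ cancel in (\ref{it}), and
$$
u(X_t)=u(x)+\int_0^tu'(X_s)\,dW_s+\int_0^t1_{(c,\infty)}(X_s)\,ds .
$$
Since $0\le\lambda u\le1_{(c,\infty)}$, the process $e^{-\lambda t}u(X_t)$ is a bounded local submartingale, hence a submartingale. Thus $0<u(x)\le e^{-\lambda t}/\lambda$ for all $t$, which is impossible. For $-\infty$, take $c>x$ and $u(y):=\Phi_c(y\wedge c)$.
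\end{proof}

\subsection{Countably skewed Brownian motion}\label{32}
We adopt the notation of \cite{ort}. Let $(l_k)_{k\in\Z}$ and $(r_k)_{k\in\Z}$ be strictly increasing sequences with
$$
\inf_kl_k=-\infty,\qquad\sup_kl_k=0=\inf_kr_k,\qquad\sup_kr_k=\infty .
$$
Given $\alpha_k,\overline\alpha_k\in(0,1)$ and $\gamma_0,\overline\gamma_0>0$, define $\gamma_k,\overline\gamma_k$ for $k\in\Z$ by
$$
\frac{\gamma_{k+1}}{\gamma_k}=\frac{\alpha_k}{1-\alpha_k},\qquad
\frac{\overline\gamma_{k+1}}{\overline\gamma_k}=\frac{\overline\alpha_k}{1-\overline\alpha_k}.
$$
For a fixed $n_0\in\mathbb{N}$, the two global conditions of \cite{ort} are the following, where the sums run over pairs $(j,k)$:
\begin{equation}\label{C0}\tag{C0}
\sum_{n_0\le k\le j}\frac{\overline\gamma_{k+1}}{\overline\gamma_{j+1}}(r_{k+1}-r_k)(r_{j+1}-r_j)=\infty,
\end{equation}
\begin{equation}\label{C1}\tag{C1}
\sum_{j\le k\le-n_0}\frac{\gamma_{k+1}}{\gamma_{j+1}}(l_{k+1}-l_k)(l_{j+1}-l_j)=\infty .
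\end{equation}
They do not depend on the choice of $\gamma_0$ and $\overline\gamma_0$.

\begin{theo}[Ouknine, Russo, Trutnau]\label{main}
Let $\alpha\in(0,1)$ and $x\in\R$, and assume that
\begin{equation}\label{LG}\tag{LGloc}
\sum_{k\ge0}|2\alpha_k-1|+\sum_{k\le0}|2\overline\alpha_k-1|<\infty .
\end{equation}
Then pathwise uniqueness holds for
\begin{equation}\label{csbm}
\begin{split}
X_t=x+W_t&+\sum_{k\in\Z}\big\{(2\alpha_k-1)\ell^{l_k}_t(X)+(2\overline\alpha_k-1)\ell^{r_k}_t(X)\big\}\\
&+(2\alpha-1)\ell^0_t(X),\qquad t\ge0 .
\end{split}
\end{equation}
If (\ref{C0}) and (\ref{C1}) hold, then (\ref{csbm}) has a unique strong solution. If one of them fails, it has no solution defined for all $t\ge0$.
\end{theo}
\begin{proof}
As $\log\frac p{1-p}=O(|2p-1|)$ for $p\to\frac12$, condition (\ref{LG}) implies that $(\log\gamma_k)_{k\ge0}$ and $(\log\overline\gamma_k)_{k\le0}$ have bounded variation. In particular $\gamma:=\lim_{k\to\infty}\gamma_k$ and $\overline\gamma:=\lim_{k\to-\infty}\overline\gamma_k$ exist in $(0,\infty)$. Choose $\overline\gamma_0$ so that $\overline\gamma/\gamma=\alpha/(1-\alpha)$, and let
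$$
\rho:=\gamma_{k+1}\ \mbox{ on }[l_k,l_{k+1}),\qquad
\rho:=\overline\gamma_{k+1}\ \mbox{ on }[r_k,r_{k+1}),\qquad\rho(0):=\overline\gamma .
$$
Then (\ref{BV}) holds. The measure $\nu$ is carried by the closed countable set $\{0\}\cup\{l_k,r_k:k\in\Z\}$, off which $\rho$ is locally constant. Its masses $(\rho_+-\rho_-)/(\rho_++\rho_-)$ at $l_k$, $r_k$ and $0$ are $2\alpha_k-1$, $2\overline\alpha_k-1$ and $2\alpha-1$. Hence (\ref{csbm}) is (\ref{sde}). The series converges absolutely for every continuous semimartingale, because $a\mapsto\ell^a_t(X)$ is bounded with compact support.

Next, cut the domain of integration in
$$
\Phi_{r_{n_0}}(\infty)=2\iint_{r_{n_0}<v<z}\frac{\rho(v)}{\rho(z)}\,dv\,dz
$$
along the points $r_k$. This produces the series (\ref{C0}), with the terms $k<j$ counted twice and the terms $k=j$ once. In the same way $\Phi_{l_{1-n_0}}(-\infty)$ lies between the series (\ref{C1}) and its double. So (\ref{C0}) and (\ref{C1}) together are equivalent to (\ref{F}). The claims now follow from Theorems \ref{unique} and \ref{exist} and Proposition \ref{sharp}.
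\end{proof}

\begin{rem}
The result is also stated in \cite[Theorem 3.8]{ort} with hypotheses on the Dirichlet form that closes ${\cal E}(f,g)=\frac12\int f'g'\rho\,dy$, $f,g\in C_0^\infty(\R)$, in $L^2(\R;\rho\,dy)$. These say that $\rho$ and $1/\rho$ are locally of bounded variation, which is (\ref{BV}), and that the form is conservative. Dirichlet form theory is then needed only to translate the last hypothesis.

Indeed, by (\ref{BV}) every point has positive capacity. The identity map has energy measure $\rho\,dy$, and $-{\cal E}(\mathrm{id},f)=\frac12\int f\,d\rho$ and ${\cal E}(h,f)=0$ for $f\in C_0^\infty(\R)$. So Fukushima's decomposition \cite[Section 5.5]{fot} shows that the associated conservative diffusion $X$, from any starting point, is a Brownian motion plus a process of finite variation, and that $h(X)$ is a local martingale. By Lemma \ref{char} it solves (\ref{sde}). Proposition \ref{sharp} then gives (\ref{F}), and by Theorems \ref{exist} and \ref{unique} this diffusion is the unique strong solution.
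\end{rem}

\begin{rem}
For pathwise uniqueness alone, short arguments by comparison of local times are known, see \cite{mot} and the references there. They concern two exact solutions, which corresponds to $\delta=0$ in (\ref{comp}), and existence has to be proved separately. The saving in the present proof comes from allowing $\delta>0$, which lets the same lemma compare solutions of two different equations.

The stability estimates of \cite{ht} also compare different equations. They apply It\^o's formula to a function of the difference of two martingales, and the resulting second order term is controlled through the local times of all convex combinations of the two solutions. The product $Mg(V)$ is linear in the martingale, so no such term occurs.
\end{rem}

\end{document}
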